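\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

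\title{Soliton shielding for the focusing nonlinear Schr\"odinger equation on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study soliton gases of the focusing nonlinear Schr\"odinger equation defined by a $\db$-problem on a compact domain of the upper half-plane. For every domain bounded by algebraic arcs, polygons included, and every density that is polynomial in $\bar z$ with entire coefficients, we prove that the initial datum is bounded and asymptotically finite-gap as $x\to-\infty$. No genericity assumption is made. The mean intensity exists and solves a minimal energy problem. For arbitrary densities we obtain the sharp upper bound on the mean intensity. Finally, we show that smoothness cannot replace algebraicity: for a generic smooth density, and also for the constant density on a generic analytic domain, the translates of the initial datum are dense in $C(\R)$.
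\end{abstract}

\section{Introduction}
This paper concerns the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0
\end{equation}
and the solutions that arise from $N$ solitons when the eigenvalues fill, as $N\to\infty$, a compact domain $\D$ of the upper half-plane $\C_+$. Such a \emph{soliton gas} is specified by $\D$ and a bounded density $b:\D\to\C$ through the problem
\begin{equation}\label{dbar}
\db\Gamma=\Gamma\begin{pmatrix}0&-b^*e^{-2\theta}\mathbf 1_{\overline\D}\\ b\,e^{2\theta}\mathbf 1_{\D}&0\end{pmatrix},\qquad \Gamma=\mathbb I+O(z^{-1})\ \text{ as }z\to\infty,
\end{equation}
and the formula $\psi=2i\lim_{z\to\infty}z\Gamma_{12}$. Here $\theta=i(zx+z^2t)$, $b^*(z)=\overline{b(\bar z)}$, and $\overline\D$ is the mirror image of $\D$.

Bertola, Grava and Orsatti \cite{BGO23,BGO}, who write $b=\beta^2$, introduced \eqref{dbar} and proved its solvability. The solution decays exponentially as $x\to+\infty$. If $\D$ is an ellipse with foci on the imaginary axis and $\beta$ is analytic, the spectral data can be moved onto the focal segment, an effect called \emph{soliton shielding}, and $\psi(x,0)$ approaches a dnoidal wave as $x\to-\infty$ \cite[Theorem 4.1]{BGO}. They left open the description of $\psi(x,0)$ for general domains and smooth densities.

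The other asymptotic results known to us also start from data on segments, following the analysis of the KdV gas in \cite{GGJM}. Han, Zhang and Dong \cite{HZD} treat NLS spectra on the imaginary axis. Yan, Geng and Wei \cite{YGW} allow a tilted segment, provided that the density does not vanish and the spectral arcs do not meet $\R$. Elliptic domains for the derivative NLS equation are studied in \cite{WW}, and scattering on elliptic backgrounds in \cite{GJZZ}.

We call a gas \emph{algebraic} if $\partial\D$ consists of finitely many arcs of real algebraic curves and $b=\sum_{k=0}^Mb_k(z)\bar z^k$ with entire $b_k$. For a compact set $K$ in the closed upper half-plane put
\begin{equation}\label{defI}
\I(K)=4\sup_\nu\Big\{2\int\im z\,d\nu-\mathcal E(\nu)\Big\},\quad \mathcal E(\nu)=\iint\mathfrak g\,d\nu\,d\nu,\quad \mathfrak g(z,w)=\log\Big|\frac{z-\bar w}{z-w}\Big|,
\end{equation}
where $\nu$ runs over positive measures on $K\cap\C_+$. This is the intensity assigned to $K$ in the spectral theory of soliton condensates \cite{KT,BT}. Our results are the following.
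\begin{itemize}
\item For \emph{every} algebraic gas, $\psi(\cdot,0)$ is bounded, and all limits of its translates at $-\infty$ are finite-gap potentials with one and the same spectral curve (Theorem~\ref{main}). The curve is determined by a graph $K$, and
\[
\int_x^\infty|\psi(y,0)|^2dy=\I(K)|x|+O(\log^3|x|),\qquad x\to-\infty .
\]
The number $\I(K)$ is the infimum of $\I$ over the supports of all spectral data that produce the same solution. When $K$ is nondegenerate, $\psi$ is asymptotic to a single theta-functional solution. This covers every ellipse, in any position, with a zero-free entire density (Corollary~\ref{ellipse}).
\item For every gas the mean intensity is at most $\I(\D)$ (Theorem~\ref{upper}), and this is sharp for every smooth Jordan domain.
\item Step-like behaviour fails for general smooth data. For a generic smooth density, the translates of $\psi(\cdot,0)$ approximate every continuous function. The same holds for $b\equiv1$ on a generic analytic domain, hence on arbitrarily small perturbations of an ellipse (Theorem~\ref{generic}).
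\end{itemize}

The graph $K$ is an analogue of Stahl's compact of minimal capacity in Pad\'e approximation \cite{Stahl,GR}. Minimizers of $\I$ with prescribed connectivity were constructed by Bertola and Tovbis \cite{BT}. Our constraint is the monodromy of a Cauchy transform, and we obtain $K$ from a Hopf differential, in the manner of Wolf \cite{Wolf}. Steepest descent on such graphs, as in \cite{AY}, needs explicit parametrices at the vertices and therefore genericity assumptions. We use maximum principles instead. The first is of the kind used for flat Hermitian metrics in \cite{Don}. The second applies to a Wronskian corrected by a vector field that follows the branches of the Cauchy transform, an idea suggested by Yamanoi's use of holomorphic motions \cite{Yam}.

Section~\ref{sec2} collects the facts about \eqref{dbar} that we need, and Section~\ref{sec3} bounds its Fredholm determinant. The finite-gap asymptotics is proved in Section~\ref{sec4}. Generic gases are the subject of Section~\ref{sec5}.

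\section{The $\db$-problem and equivalent gases}\label{sec2}
Let $\mu$ be a complex measure with compact support in $\C_+$. The choice $d\mu=\pi^{-1}b\mathbf 1_\D\,d^2w$ will give \eqref{dbar}, and $\mu=\sum c_j\delta_{z_j}$ gives a multisoliton. Time only multiplies $\mu$ by $e^{2iw^2t}$, which preserves the class of algebraic gases. We therefore set $t=0$ and write $\psi(x)$ or $\psi_\mu(x)$. The columns of $\Gamma$ solve
\begin{equation}\label{inteq}
\Gamma_1(z)=\binom10+\int\frac{\Gamma_2(w)e^{2iwx}}{z-w}\,d\mu(w),\qquad
\Gamma_2(z)=\binom01-\int\frac{\Gamma_1(\bar w)e^{-2i\bar wx}}{z-\bar w}\,d\bar\mu(w).
\end{equation}
Let $\mathcal B(s)=\int e^{iws}d\mu(w)$, and let $\mathcal H_x$ be the operator on $L^2(0,\infty)$ with kernel $\mathcal B(2x+y+y')$. Substituting $\Gamma_{12}(z)=\int_0^\infty k_x(y)e^{izy}dy$ turns \eqref{inteq} into the Marchenko equation
\begin{equation}\label{GLM}
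(\mathrm{Id}+\mathcal H_x^*\mathcal H_x)k_x=i\,\overline{\mathcal B(2x+\cdot)},\qquad \psi(x)=-2k_x(0),
\end{equation}
which is always uniquely solvable. Put $\tau(x)=\det(\mathrm{Id}+\mathcal H_x^*\mathcal H_x)$. On $[-A,\infty)$, both $\psi$ and $\tau$ depend continuously on $\mathcal B$ in the norm $\sup_{s\ge-2A}(1+s^2)|\mathcal B(s)|$. Also, $\psi$ decays exponentially at $+\infty$.

The next identities are classical for multisolitons \cite{ZS,BGO}, and extend to any $\mu$ by approximation with point masses. The matrix $\Psi=\Gamma e^{-izx\sigma_3}$ satisfies
\begin{gather}
\Psi_x=U_\psi\Psi,\quad U_\psi=\begin{pmatrix}-iz&\psi\\-\bar\psi&iz\end{pmatrix},\qquad\det\Psi=1,\qquad\Psi(\bar z)^\dagger=\Psi(z)^{-1},\label{lax}\\
\Gamma=\mathbb I+\frac1{2iz}\begin{pmatrix}-m&\psi\\ \bar\psi&m\end{pmatrix}+O(z^{-2}),\qquad m(x)=\int_x^\infty|\psi|^2=-\partial_x\log\tau.\label{expand}
\end{gather}
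Introduce the Cauchy transform $r(z)=\int(z-w)^{-1}d\mu(w)$. By \eqref{inteq}, off $\supp\mu$,
\begin{equation}\label{FP}
\Psi=(\bF+r\bP,\ \bP),
\end{equation}
where the columns $\bF,\bP$ are holomorphic near the closed upper half-plane. The kernel $\mathcal B$, and hence $\psi$, depends only on the germ of $r$ at infinity. Measures with the same germ are called \emph{equivalent}.

For $x\le-1$, \eqref{inteq} and \eqref{GLM} give $\|\Psi\|\le e^{C|x|}$ in a fixed strip around $\R$. Since $\Psi$ is unitary on $\R$, the three lines theorem improves this to $e^{C|x||\im z|}$. By Cauchy's estimate, with a prime denoting $\partial_z$,
\begin{equation}\label{bern}
\|\Psi'(z)\|\le C|x|,\qquad z\in\R,\ x\le-1 .
\end{equation}

\section{Growth of the Fredholm determinant}\label{sec3}
From now on $\lambda=-x>0$. By \eqref{expand}, $2x^{-2}\log\tau(x)=2x^{-2}\int_x^\infty(y-x)|\psi(y)|^2dy$ is a Ces\`aro mean of the intensity.

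\begin{theorem}\label{upper}
Let $\mu$ be supported in a compact set $\D\subset\C_+$, and let $\D_\eps\subset\C_+$ be the closed $\eps$-neighbourhood of $\D$. Then $\log\tau(x)\le\frac12\I(\D_\eps)x^2+2\|\mu\|/\eps$ for $x<0$. In particular,
\[
\limsup_{x\to-\infty}2x^{-2}\log\tau(x)\le\I(\D).
\]
\end{theorem}
\begin{proof}
We have $\tau=\sum_{n\ge0}\|\wedge^n\mathcal H_x\|_{HS}^2$ and $\mathcal H_x=\int e^{2iwx}e_w\otimes e_w\,d\mu$, where $e_w(y)=e^{iwy}$. The Gram determinant of $e_{w_1},\dots,e_{w_n}$ is a Cauchy determinant, so
\begin{equation}\label{cauchy}
\|\wedge^n\mathcal H_x\|_{HS}\le\frac1{n!}\int\Delta_\lambda\,d|\mu|^{\otimes n},\qquad
\Delta_\lambda=\prod_{j=1}^n\frac{e^{2\lambda\im w_j}}{2\im w_j}\,\exp\Big(-\sum_{j\ne k}\mathfrak g(w_j,w_k)\Big).
\end{equation}
Let $\nu$ be the sum of the uniform probability measures on the circles $|z-w_j|=\eps$. Superharmonicity gives $\mathcal E(\nu)\le\sum_{j\ne k}\mathfrak g(w_j,w_k)+\sum_j\log(2\im w_j/\eps)$. Hence
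\[
\Delta_\lambda\le\eps^{-n}\exp\Big(2\lambda\int\im z\,d\nu-\mathcal E(\nu)\Big)\le\eps^{-n}e^{\lambda^2\I(\D_\eps)/4},
\]
and summing over $n$ proves the first claim. Near-maximizers in \eqref{defI} have bounded mass, because $\mathfrak g\ge c>0$ on $\D_\eps\times\D_\eps$. Weak compactness and lower semicontinuity of $\mathcal E$ then give $\I(\D_\eps)\to\I(\D)$.
\end{proof}

\section{Step-like finite-gap initial data}\label{sec4}
The role of the focal segment will be played by the following object.

\begin{definition}\label{skel}
A \emph{skeleton} for $r$ consists of $Q$, $G$, $\Sigma$ and $r_*$ with these properties.
\begin{itemize}
\item[(S1)] $Q=1+O(z^{-2})$ is rational, nonnegative on $\R$, and has at most simple poles. $G\ge0$ is continuous on $\C_+\cup\R$, zero on $\R$, and harmonic in $\Omega=\{G>0\}$. Near each point, $\infty$ included, $G=|\im g|$ for a primitive $g$ of $\sqrt Q$. We let $K$ be the closure of $\C_+\setminus\Omega$.
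\item[(S2)] $\Sigma\subset\C_+\cup\R$ is finite and contains the zeros and poles of $Q$ lying there. The function $r_*$ is holomorphic in $\Omega\setminus\Sigma$, equals $r$ near $\infty$, and continues analytically across $(K\cup\R)\setminus\Sigma$. Its two boundary values differ at every point of $K\setminus\Sigma$.
\item[(S3)] In each sector into which $K\cup\R$ divides a small punctured disc about $v\in\Sigma$, we have $r_*=A+B_v\log(z-v)$. Here $A$ is a convergent Puiseux series in $z-v$ with finite principal part, and $B_v$ is holomorphic at $v$ and the same in all sectors.
\end{itemize}
\end{definition}

By (S1), $K$ is a compact finite union of analytic arcs, which may reach $\R$, and $\Omega$ is connected by the maximum principle. Put $n_v=2+\ord_vQ$. Then $n_v$ arcs leave each $v\in K\cap\C_+$ at equal angles. Let $\alpha_0\ge0$ be the least number such that $A=O(|z-v|^{-\alpha_0})$ in (S3) at all non-real $v$. We call the skeleton \emph{nondegenerate} if each non-real $v\in\Sigma$ is one of the following:
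\begin{itemize}
\item[(a)] an endpoint of $K$ near which $r_*$ is bounded;
\item[(b)] a triple point of $K$ at which the three branches are holomorphic and take distinct values;
\item[(c)] a point of $\Omega$ at which $r_*$ is holomorphic.
\end{itemize}

The gas of \cite[Theorem 4.1]{BGO} has a skeleton: $K$ is the focal segment and $G$ is the function $\im(g(z)+z)$ of that paper. In general we have:

\begin{proposition}\label{exist}
Every algebraic gas has a skeleton.
\end{proposition}

\begin{theorem}\label{main}
Suppose that the gas is algebraic, or more generally that $r$ has a skeleton.
\begin{itemize}
\item[(i)] $\psi$ is bounded on $\R$, and as $x\to-\infty$
\[
\int_x^\infty|\psi|^2=\I(K)|x|+O(\log^3|x|),\qquad \I(K)=\inf\{\I(\supp\mu'):\mu'\text{ equivalent to }\mu\}.
\]
\item[(ii)] Every sequence $x_n\to-\infty$ has a subsequence along which $\psi(x_n+y)\to q(y)$ locally uniformly. Every such $q$ is finite-gap: there is a traceless matrix $L(z,y)$, rational in $z$, with
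\begin{equation}\label{stat}
\partial_yL=[U_q,L],\qquad\det L=Q,\qquad L(\infty,y)=-i\sigma_3 .
\end{equation}
Its poles lie at non-real points of $\Sigma\cup\overline\Sigma$ and have order at most $1+\lfloor\alpha_0\rfloor$.
\item[(iii)] Let the skeleton be nondegenerate, and let $\Pi$ be the monic polynomial with simple zeros at the points of types (a), (b) and their conjugates. There is a theta-functional finite-gap potential $q$, with smooth spectral curve $\mathsf w^2=\Pi(z)$, such that
\[
\psi(x)=q(x)+o(1),\qquad x\to-\infty.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{ellipse}
Let $\D\subset\C_+$ be any ellipse with foci $E_1\neq E_2$, and let $b$ be entire without zeros. Then $\psi$ is asymptotic at $-\infty$ to a genus one potential with branch points $E_1,E_2,\bar E_1,\bar E_2$.
\end{corollary}

\subsection{Construction of the skeleton}
We prove Proposition~\ref{exist}.

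\paragraph{Continuation of $r$.} On each boundary arc $\gamma$ we have $\bar z=S_\gamma(z)$ with $S_\gamma$ algebraic. Put $\Phi_\gamma=\sum_kb_kS_\gamma^{k+1}/(k+1)$. By Green's formula, outside $\D$,
\[
r=\sum_\gamma r_\gamma,\qquad r_\gamma(z)=\frac1{2\pi i}\int_\gamma\frac{\Phi_\gamma(w)\,dw}{z-w}.
\]
Let $E=\overline E$ be a finite set containing the endpoints of the arcs and the singular points of all $S_\gamma$, and subdivide the arcs at $E$. Crossing $\gamma$ changes $r_\gamma$ by $\pm\Phi_\gamma$. So $r_\gamma$ continues along every path in $\C\setminus E$, and each continuation is $r_\gamma$ plus an integer combination of branches of $\Phi_\gamma$.

At an endpoint $v$ write $\Phi_\gamma=\sum_{j=0}^{n-1}(z-v)^{j/n}\phi_j$ with holomorphic $\phi_j$. Comparing jumps across $\gamma$, we see that $r_\gamma$ differs by a holomorphic function from $c_0\phi_0\log(z-v)+\sum_{j\ge1}c_j(z-v)^{j/n}\phi_j$, for suitable constants $c_j$. Hence all branches of $r$ have the form (S3) at the points of $E$. Their germs form a connected covering $\pi:\mathcal S\to\C\setminus E$, possibly with infinitely many sheets.

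\paragraph{A minimum problem.} Let $\mathcal V$ be the space of real $u\in H^1_{\rm loc}(\mathcal S)$ that vanish over the lower half-plane and have $\int|\nabla u|^2<\infty$. By Poincar\'e's inequality it is a Hilbert space, compactly embedded in $L^2_{\rm loc}$. Let $u_0=\chi(|z|)(\im z)_+$ on the original sheet near $\infty$ and $u_0=0$ elsewhere, where $\chi$ is a smooth cutoff equal to $1$ near $\infty$. Then $f_0=\Delta u_0$, computed over $\C_+$, is bounded with compact support. We minimize
\[
\mathcal J(u)=\int|\nabla(u-u_0)|^2-2\int f_0\,(u-u_0)
\]
over those $u\in u_0+\mathcal V$ that are nonnegative, and positive at no more than one point of almost every fibre. This class is weakly closed, so a minimizer $u$ exists. Under changes of $u$ over a bounded set, $\mathcal J$ changes as the Dirichlet integral does. For $z\in\C_+$ put
\[
G(z)=\sum_{\pi(p)=z}u(p),\qquad Q(z)=-4\sum_{\pi(p)=z}(\partial u(p))^2,\qquad Q(\bar z)=\overline{Q(z)}.
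\]
Almost everywhere each sum has at most one nonzero term.

Let $\xi$ be a smooth vector field with compact support in $\C\setminus E$ and $\xi(\bar z)=\overline{\xi(z)}$. Its flow lifts to $\mathcal S$ and preserves the class, and the first variation gives $\re\int_{\C_+}Q\,\db\xi=0$. By Weyl's lemma $Q$ is holomorphic in $\C\setminus E$. It is locally integrable, and $Q-1\in L^1+L^2$ near $\infty$. Hence $Q$ is rational with at most simple poles, and $Q=1+O(z^{-2})$.

Since $|\nabla u|\le|Q|^{1/2}$, the functions $u$ and $G$ are locally Lipschitz off $E$, and $G$ is continuous at $E$. Where $u>0$ all small variations are allowed, so $G$ is harmonic in $\{G>0\}$. Moreover $-4(\partial G)^2=Q$ almost everywhere.

\paragraph{Local structure.} Extend $G$ evenly to the lower half-plane. Consider a region that a primitive $g$ of $\sqrt Q$ maps univalently onto a convex set. There $G$ is a nonnegative function of $\im g$ alone, of slope $\pm1$ almost everywhere, and linear where positive. Thus $G=|\im g-\mathrm{const}|$. Applying this to discs, to the sectors at a zero or pole of $Q$, and to half-planes near $\infty$, we obtain (S1).

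For $z\in\Omega\setminus E$ let $r_*$ be the germ over $z$ at which $u>0$. Near $\infty$ it is the original germ, because $u-u_0\in\mathcal V$. The two sides of an arc of $K$ carry different sheets. Otherwise $u=|\im g|$ on one sheet over a small disc, the other sheets vanish there, and harmonic replacement lowers $\mathcal J$. The difference of the two branches is a nonzero Puiseux series at each end of the arc, so it has finitely many zeros on the arc. Let $\Sigma$ consist of these zeros, the points of $E$ and the zeros of $Q$ in $\C_+\cup\R$. Then (S2) and (S3) hold.\hfill$\square$

\subsection{Asymptotics of the initial datum}
The proof of Theorem~\ref{main} has four steps:
\begin{itemize}
\item an estimate of $\Psi$ up to a factor $\exp(C\log^3\lambda)$;
\item the construction of an almost holomorphic Wronskian;
\item a bound $O(\lambda)$ for this Wronskian;
\item the identification of the limits of $x^{-1}\Psi'\Psi^{-1}$.
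\end{itemize}

\paragraph{Notation.} Throughout, $\lambda$ is large and $C,c>0$ do not depend on it. Fix $R_0$ so that $K$, $\Sigma$ and $\supp\mu$ lie in $|z|<R_0-2$. Put
\[
\Lambda_0=\log^3\lambda,\qquad\delta(z)=\min\{1,\operatorname{dist}(z,\Sigma)\},\qquad\Lambda(z)=\lambda\,\delta(z)|Q(z)|^{1/2}.
\]
Near $v\in\Sigma$ we have $\Lambda\asymp\lambda\delta^{n_v/2}$, and $\lambda G\le C\Lambda$ if $G(v)=0$.

Let $D(z)$ be the disc with centre $z$ and radius $c_0\delta(z)$. We fix $c_0$ so small that on the dilated disc $8D(z)$ there is a nearly affine primitive $g$ with $G=|\im g|$. Then $K\cup\R$ meets $8D(z)$ at most in the single arc $\im g=0$. Put $\bR=\bF+r_*\bP$. On $D(z)$ we choose two holomorphic columns $\bS_1,\bS_2$ as follows.
\begin{itemize}
\item If $D(z)$ meets $K$, let $r_\pm$ be the continuations of $r_*$ from the sides $\pm\im g>0$. Put $\bS_1=\bF+r_+\bP$, $\bS_2=\bF+r_-\bP$ and $\rho=r_--r_+$.
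\item Otherwise take $\im g=G$, $\bS_1=\bR$, $\bS_2=\bP$ and $\rho=1$.
\end{itemize}
In both cases $\det(\bS_1,\bS_2)=\rho$, and by (S2), (S3)
\begin{equation}\label{rho}
|r_*|+|\rho|+|\rho|^{-1}\le C\delta^{-C},\qquad|\rho'/\rho|\le C/\delta .
\end{equation}

\paragraph{A first estimate.} Define
\[
u=\log\big(\|\bR\|^2e^{2\lambda G}+\|\bP\|^2e^{-2\lambda G}\big),\qquad Y=(\bS_1e^{-i\lambda g},\ \bS_2e^{i\lambda g}).
\]
The matrix $Y$ is holomorphic. On discs meeting $K$ we have $\bS_2-\bS_1=\rho\bP$, so \eqref{rho} gives
\begin{equation}\label{near}
\big|u-\log\|Y\|_{HS}^2\big|\le C\log(e/\delta).
\end{equation}
Off $K\cup\Sigma$ the function $u$ is itself subharmonic. On $\R$, unitarity gives $u\le C\log(e/\delta)$.

\begin{lemma}\label{apriori}
$u\le C\Lambda_0$ wherever $\delta\ge\lambda^{-2}$.
\end{lemma}
\begin{proof}
We first redefine $u$ on the discs $|z-v|<\lambda^{-2}$, $v\in\Sigma$. If $G(v)=0$, we use $\log(\|\bF\|^2+\|\bP\|^2)$. If $G(v)>0$, we replace $\bR$ by $(z-v)^k\bR$, where $k$ is the order of the pole of $r_*$. The new functions are subharmonic for $|z-v|<3\lambda^{-2}$, and differ from the old one by $O(\log\lambda)$ when $\lambda^{-2}\le|z-v|\le3\lambda^{-2}$.

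Put $\hat\delta=\max(\delta,\lambda^{-2})$. There is $M=C\log\lambda$ such that $u\le M$ on $\R$, and $u$ is within $M$ of a subharmonic function on the upper part of each disc of radius $c_0\hat\delta(z)$ about $z$. Let $u^+=\max(u,2M)$, extended by $2M$ below $\R$. Then $u^+(z)$ exceeds its mean over the boundary of that disc by at most $2M$.

Let $\Xi$ be the Green potential in $\{\im z>-2\}$ of the measure $\hat\delta^{-2}d^2z$ on $\{|z|\le R_0+1,\ \im z\ge-1\}$. Then $0\le\Xi\le C\log^2\lambda$. For $z\in\C_+$ with $|z|\le R_0$, the value $\Xi(z)$ exceeds its mean over the same circle by at least some $c_1>0$. So the bounded function $\tilde u=u^+-3M\Xi/c_1$ on $\{\im z\ge-1\}$ satisfies $\tilde u(z)\le\sup\tilde u-M$ at these points. It is at most $2M$ for $\im z\le0$, and subharmonic in the rest of $\C_+$. Hence $\sup\tilde u\le2M$, and $u\le C\log^3\lambda$.
\end{proof}

\paragraph{The mean intensity.} For $|z|\ge R_0$ take $g=z+a/z+\dots$ and $X=\Psi e^{-i\lambda g\sigma_3}$. The matrix $X$ is holomorphic at $\infty$ and unitary on $\R$. By Lemma~\ref{apriori} and symmetry, $\log\|X\|\le C\Lambda_0$. Comparison with harmonic measure gives
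\begin{equation}\label{Xinf}
\log\|X(z)\|\le C\Lambda_0|\im z|/|z|^2,\qquad|z|\ge2R_0 .
\end{equation}
By \eqref{expand}, $X_{22}=1+(m-2a\lambda)/(2iz)+O(z^{-2})$. Letting $z\to\pm i\infty$ we find $m=2a\lambda+O(\Lambda_0)$.

The bounded function $\im z-G$ is the Green potential of $\nu_*=\Delta G/2\pi$, and it equals $\im z$ on $K$. Since $\mathcal E$ is positive definite, $\nu_*$ is the maximizer in \eqref{defI}, and $\I(K)=4\int\im z\,d\nu_*$. Expanding the potential at $\infty$ gives $a=2\int\im z\,d\nu_*$. Thus $2a=\I(K)$.

Theorem~\ref{upper} now gives $\I(K)\le\I(\supp\mu')$ for every equivalent $\mu'$. Conversely, for small $\eps$ the function equal to $r_*$ above the line $\im z=\eps$ and to $r$ below it is holomorphic outside
\[
\{z\in K\cup\Sigma:\im z\ge\eps\}\cup[-R_0+i\eps,R_0+i\eps].
\]
By Cauchy's formula every neighbourhood of this set carries an equivalent measure. The set function $\I$ is subadditive, vanishes on finite sets, and is continuous from above. It is $O(\eps)$ for the segment, since $\mathcal E(\nu)\ge c\eps\|\nu\|^2$ there, as one sees by cutting the segment into pieces of length $\eps$. This proves (i) except for boundedness.

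\paragraph{The Wronskian.} Fix one of the row vectors $\xi=(1,0),(0,1),(1,1)$, and put $F=\xi\bF$, $P=\xi\bP$, $S_i=\xi\bS_i$. We may assume $P\not\equiv0$. For a branch $r_j$ put
\[
R_j=F+r_jP,\qquad f_j=R_j/P,\qquad W_j=PR_j'-P'R_j=P^2f_j'.
\]
The three functions $W_j$ obtained from the three vectors $\xi$ determine linearly the traceless matrix $\Psi_j'\Psi_j^{-1}$, where $\Psi_j=(\bF+r_j\bP,\bP)$.

At each point $z$ we let a family of branches \emph{compete}, each with a penalty $\eta_j\ge0$. For non-real $v\in\Sigma$ define the \emph{inner disc}
\[
D_v=\{\lambda|z-v|^{n_v/2}\le\Lambda_0^3\},\qquad w=z-v,\qquad s=\log(1/|w|)\ge c\log\lambda .
\]
\begin{itemize}
\item Outside the inner discs, $r_+$ and $r_-$ compete if $D(z)$ meets $K$, and otherwise only $r_*$ does. The penalties are zero.
\item In $D_v$ the competitors are all $r_j=A+B_v\ell$. Here $A$ runs over the finitely many determinations of the series in (S3) at $v$, and $\ell$ over all determinations of $\log w$. The penalty is $\eta_j=|B_v|e^{|\im\ell|-T}$ with $T=\Lambda_0^4$. If $B_v\equiv0$, the index $\ell$ is dropped.
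\end{itemize}
The family in $D_v$ is invariant under a turn around $v$. The penalty makes distant determinations of the logarithm enter gradually. Off the zeros of $P$ define
\[
d_j=|f_j|+\eta_j,\qquad d=\min_jd_j,\qquad W=W_j\ \text{ for a minimizing }j,\qquad\N=\delta|W|+|P|^2d .
\]
In $D_v$ a dot denotes $w\,\partial_w$, and $o(1)$ is uniform as $\lambda\to\infty$.

\begin{lemma}\label{branches}
There is a Lipschitz function $\phi\ge-\alpha_0$ on $\R$, with compactly supported derivative, that has the following property. Let $z\in D_v$, $\mathsf d>0$, $\gamma=\phi(\log\mathsf d/\log|w|)$ and $J=\{j:d_j\le2\mathsf d\}$. Then
\[
\#J\cdot|\dot r_j-\dot r_k-\gamma(r_j-r_k)|\le o(1)\,\mathsf d\qquad\text{for all }j,k\in J.
\]
\end{lemma}
\begin{proof}
Put $n=T+s+\log^+\mathsf d$. The penalty forces $|\im\ell|\le Cn$ on $J$. So $\#J\le Cn$, and $\sigma=r_j-r_k$ has the form $A-\tilde A+2\pi ilB_v$ with an integer $|l|\le Cn$. Also $|\sigma|\le4\mathsf d$ and $T+s=|w|^{-o(1)}$.

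If $\mathsf d\ge|w|^{-\alpha_0-1}$, then $n=\mathsf d^{o(1)}$, and the claim follows from $|\sigma|+|\dot\sigma|\le Cn|w|^{-\alpha_0}$. Otherwise $n=|w|^{-o(1)}$. We claim that then $\sigma\equiv0$ or
\[
|\sigma|=|w|^{\alpha+o(1)},\qquad\dot\sigma/\sigma=\alpha+O(|w|^\kappa),
\]
where $\kappa>0$ is fixed and $\alpha$ belongs to a fixed finite subset of $[-\alpha_0,\infty)$. If $A-\tilde A$ has lower order than $B_v$, it dominates. If not, $\sigma=B_v(c+2\pi il+O(|w|^\kappa))$ with a constant $c$. At most one $l$ has $c+2\pi il=0$, and for that $l$ the function $\sigma$ is a fixed Puiseux series. This proves the claim.

Decrease $\kappa$ if necessary, and choose $\phi=\alpha$ on $[\alpha-\kappa,\alpha+\kappa]$ for each such $\alpha$. If $\mathsf d\le|w|^{\alpha-\kappa}$, then $\gamma=\alpha$, because $\mathsf d\ge|\sigma|/4$. In that case $|\dot\sigma-\gamma\sigma|\le C|w|^\kappa\mathsf d$. If $\mathsf d>|w|^{\alpha-\kappa}$, then $|\sigma|+|\dot\sigma|\le|w|^{\kappa-o(1)}\mathsf d$. Either bound absorbs the factor $\#J$.
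\end{proof}

Using the lemma with $\mathsf d=\max(d_j,d_k)$, and \eqref{rho} outside the inner discs, we get for any two competitors
\begin{equation}\label{compare}
\delta|W_j-W_k|\le C|P|^2(d_j+d_k).
\end{equation}

Fix a non-integer $N>\alpha_0$ with $\lfloor N\rfloor=\lfloor\alpha_0\rfloor$, and put
\[
\Theta(z)=\prod_{v\in\Sigma\cap\R}\exp\big(-(-i(z-v))^{-1/2}\big),\qquad\X=\sup_{\C_+}\delta^N|\Theta|\,\N .
\]
The function $\Theta$ is holomorphic in $\C_+$, with $|\Theta|\le1$, and $|\Theta|\le e^{-c\delta^{-1/2}}$ near the real points of $\Sigma$. By \eqref{compare}, $\N\le C_\lambda\delta^{-\alpha_0}\log(e/\delta)$ near the non-real points. Hence $\X<\infty$. Our aim is the bound $\X\le C\lambda$. The next two lemmas show that $W$ is almost holomorphic, first where $\Lambda$ is large and then in the inner discs.

\begin{lemma}\label{fast}
Let $D=D(z_0)\subset\C_+$ and $\Lambda(z_0)\ge C_1\Lambda_0^2$, with $C_1$ large. Put $h=S_1S_2/\rho$ and $\omega=(S_2S_1'-S_2'S_1)/\rho$, which are holomorphic in $D$. Then on $\frac18D$
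\[
\delta^N|\Theta|\big(|h|+|P|^2d+\delta|W-\omega|\big)\le C(1+\X/\Lambda).
\]
\end{lemma}
\begin{proof}
We first show that on $D$
\begin{equation}\label{point}
|P|^2d+\delta|W-\omega|\le C(|h|+1).
\end{equation}
If $D$ misses $K$, take $r_k=r_*$, so that $PR_k=h$ and $W_k=\omega$. If $D$ meets $K$, then
\[
W_\pm=\omega+(\rho'/\rho)PR_\pm,\qquad|P|\min|R_\pm|\le2|h| .
\]
Where both signs compete, let $k$ be the sign that attains this minimum. Where only $r_k=r_*$ competes, we have $\lambda G\ge c\Lambda$, so $|PR_k|\le|h|+|R_k|^2/|\rho|\le|h|+1$ by Lemma~\ref{apriori}. In all cases $|P|^2\eta_k\le1$. Indeed, if $B_v\not\equiv0$, then $v\in K$, so $|P|\le e^{C\Lambda_0^3}$ at the points in question, while $\eta_k\le Ce^{-T}$. Now \eqref{point} follows from $d\le d_k$, \eqref{rho} and \eqref{compare}.

It remains to bound $h$, and we may assume that $|h|\ge1$ somewhere in $\frac18D$. The entries $a_1,a_2$ of $\xi Y$ are bounded by $e^{C\Lambda_0}$ on $D$, and $a_1a_2=\rho h$. So both are at least $e^{-C\Lambda_0}$ in modulus at that point. By Landau's lemma \cite[\S3.9]{Tit}, each $a_i$ has $O(\Lambda_0)$ zeros $z_l$ in $\frac34D$, and $a_i'/a_i=\sum(z-z_l)^{-1}+O(\Lambda_0/\delta)$ on $\frac12D$.

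Choose a concentric circle between $\frac14D$ and $\frac12D$ at distance at least $c\delta/\Lambda_0$ from these zeros. On it,
\[
\omega/h=2i\lambda g'+a_1'/a_1-a_2'/a_2=2i\lambda g'+O(\Lambda_0^2/\delta),
\]
so $|h|\le C\delta|\omega|/\Lambda$. By \eqref{point}, $\delta|\omega|\le\N+C(|h|+1)$. Hence $|h|\le C(\N+1)/\Lambda$ on the circle, and the maximum principle for $\Theta h$ finishes the proof.
\end{proof}

\begin{lemma}\label{slow}
Suppose $d\not\equiv0$ in $D_v$. There is a continuous function $\mathbf p=(p_1,p_2)$ on $D_v\setminus\{v\}$, with $p_2=P^2d$ and $|\mathbf p|\asymp\N$, such that in the sense of distributions
\[
|w\,\db p_1|\le o(1)|\mathbf p|,\qquad|w\,\db p_2|\le C|\mathbf p| .
\]
Moreover, where $|p_1|\le\eps|p_2|$ with $\eps\le1$,
\begin{equation}\label{logd}
|w||\nabla\log d|\le C,\qquad\frac{\partial\log d}{\partial\log|w|}\ge-\alpha_0-\eps-o(1).
\end{equation}
\end{lemma}
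\begin{proof}
We work off the isolated zeros of $P$ and $d$, and take derivatives in the variable $\log w$. Apply Lemma~\ref{branches} with $\mathsf d=d$, and put
\[
V_j=\dot f_j-\gamma f_j,\qquad\chi_j=\frac{(2-d_j/d)_+}{\sum_k(2-d_k/d)_+},\qquad V=\sum_j\chi_jV_j,\qquad p_1=P^2V .
\]
The lemma says that $\#J\cdot|V_j-V_k|\le o(1)d$ for $j,k\in J$. Hence $\mathsf y=|V|+d$ is comparable to $\N/|P|^2$, and $|\dot f_j|\le C\mathsf y$ on $J$. Since $|\nabla\eta_j|\le C\eta_j$, we obtain
\[
|\nabla d_j|+|\nabla d|\le C\mathsf y\ \ (j\in J),\qquad\sum_j|\nabla\chi_j|\le C\,\#J\,\frac{\mathsf y}{d},\qquad|\nabla\gamma|\le\frac{C\mathsf y}{sd}.
\]
The $f_j$ are holomorphic, so for any $k\in J$
\[
\db V=\sum_j(\db\chi_j)(V_j-V_k)-(\db\gamma)\sum_j\chi_jf_j=o(1)\,\mathsf y .
\]
Multiplication by $P^2$ gives the two inequalities. The excluded points are removable, since $\mathbf p$ is bounded near them.

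The first inequality in \eqref{logd} is now clear. For the second, let $j$ be minimizing. The radial derivative of $|f_j|$ is at least $\gamma|f_j|-|V_j|$, with $\gamma\ge-\alpha_0$. That of $\eta_j$ is $(\ord_vB_v+o(1))\eta_j$.
\end{proof}

\begin{proposition}\label{key}
$\X\le C\lambda$.
\end{proposition}
\begin{proof}
Suppose that $\X/\lambda\to\infty$ along a sequence, and choose points $z_\lambda$ at which $\delta^N|\Theta|\N\ge c\X$. For $|z|\ge R_0$ the function $|\Theta|\N$ is bounded and subharmonic, so we may take $|z_\lambda|\le R_0$. After passing to a subsequence there are three cases.

\emph{Case 1: $z_\lambda$ stays away from the non-real points of $\Sigma$.} The set $\{\Lambda\le\Lambda_0^3\}$ near a real $v\in\Sigma$ lies within $\lambda^{-c}$ of $v$. Lemma~\ref{apriori}, the symmetry in \eqref{lax} and Cauchy's estimate give $\N\le e^{C\Lambda_0^3}\delta^{-C}$ on this set. So $|\Theta|\N\le1$ there, and therefore $\Lambda(z_\lambda)>\Lambda_0^3$.

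If $D(z)$ meets $\R$, only $r_*$ competes in $4D(z)$. The functions $\Theta W$ and $\Theta P^2f_*$ are holomorphic in its upper part, and $\delta^N|\Theta|\N\le C\lambda$ on $\R$ by \eqref{bern}. The two-constants theorem gives $\delta^N|\Theta|\N=o(\X)$ on $D(z)\cap\C_+$.

Join $z_\lambda$ to such a disc by a chain of boundedly many overlapping discs $\frac18D(z_i)$ with $\delta(z_i)\asymp\delta(z_\lambda)$. By Lemma~\ref{fast}, on each of them $\delta(z_\lambda)^{N+1}\Theta W/\X$ is within $o(1)$ of a bounded holomorphic function, and $\delta^N|\Theta||P|^2d=o(\X)$. The three circles theorem carries the smallness along the chain to $z_\lambda$, a contradiction.

In the other two cases $z_\lambda\to v\in\Sigma\cap\C_+$. Put $z=v+|z_\lambda-v|\zeta$ and $\N_\lambda=\N(z_\lambda)$. On any compact subset of $\C\setminus\{0\}$, for large $\lambda$,
\begin{equation}\label{blow}
\N\le C\N_\lambda|\zeta|^{-N},
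\end{equation}
where $C$ does not depend on the subset.

\emph{Case 2: $\Lambda(z_\lambda)/\Lambda_0^2\to\infty$.} By Lemma~\ref{fast}, a subsequence of $(z-v)W/\N_\lambda$ converges to a holomorphic function on $\C\setminus\{0\}$, which is nonzero somewhere on $|\zeta|=1$. It is bounded by $C|\zeta|^{-N}$. As $N$ is not an integer, all its Laurent coefficients vanish, a contradiction.

\emph{Case 3: $\Lambda(z_\lambda)=O(\Lambda_0^2)$.} Compact sets in $\zeta$ eventually lie in $D_v$. By Lemma~\ref{slow}, $\mathbf p/\N_\lambda$ and its $\db$-derivative are locally bounded. So a subsequence converges locally uniformly to some $(p_1^\infty,p_2^\infty)\not\equiv0$. The function $p_1^\infty$ is holomorphic, and vanishes as in Case 2. Then $|\zeta\,\db p_2^\infty|\le C|p_2^\infty|$. By the similarity principle \cite{Vek}, $p_2^\infty$ is locally a holomorphic function times a continuous nonvanishing one, so its zeros are isolated.

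Choose a ray free of zeros, and let $\zeta_0$ be its point of modulus one. Choose a large $\varrho$ such that $|\zeta|=\varrho$ is free of zeros. On the segment $[\zeta_0,\varrho\zeta_0]$ and on this circle, $p_1/p_2\to0$. By \eqref{logd}, $d\ge c\varrho^{-\alpha_0}d(\zeta_0)$ on the circle for large $\lambda$, with $c$ independent of $\varrho$. Together with \eqref{blow} this gives
\[
\max_{|\zeta|=\varrho}|P|^2\le C\varrho^{\alpha_0-N}\,\frac{|P(\zeta_0)|^2}{|p_2^\infty(\zeta_0)|}.
\]
But $P$ is holomorphic in the whole disc, including $v$. For large $\varrho$ this contradicts the maximum principle.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}(i) and (ii).} Put $\mathcal A=\Psi'\Psi^{-1}$, so that $\mathcal A(\bar z)^\dagger=-\mathcal A(z)$. By Proposition~\ref{key}, $\mathcal A/x$ is bounded for $|z|\ge R_0$. By \eqref{lax} and \eqref{expand},
\[
\frac{\mathcal A}x=-i\sigma_3+\frac1z\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}+O(z^{-2}),\qquad\partial_x\mathcal A=-i\sigma_3+[U_\psi,\mathcal A].
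\]
The first identity shows that $\psi$ is bounded. The second then shows that $\mathcal A/x$ is equicontinuous in $x$ on $|z|=2R_0$. So along a subsequence $\mathcal A(z;x_n+y)/x_n\to L(z,y)$ for $|z|\ge2R_0$ and $\psi(x_n+y)\to q(y)$, locally uniformly in $y$, and $\partial_yL=[U_q,L]$.

For large real $z$ we have $\mathcal A=X'X^{-1}+i\lambda g'X\sigma_3X^{-1}$, and $\|X'\|\le C\Lambda_0$ by \eqref{Xinf}. Hence $\det L=Q$.

Fix $y$. By Lemma~\ref{fast} and Proposition~\ref{key}, the functions $W/x$ converge along a further subsequence to holomorphic functions on $\C_+\setminus\Sigma$. These continue $L$, with
\[
\|L\|\le C\delta^{-N-1}|\Theta|^{-1}.
\]
Near $\R\setminus\Sigma$ this continuation is the locally bounded limit of $\Psi_*'\Psi_*^{-1}/x$, where $\Psi_*=(\bR,\bP)$. On $\R$ we have $\Psi_*'\Psi_*^{-1}=\mathcal A+O(1)$, so the Hermitian part of $L$ has zero boundary values. By Schwarz reflection, $L$ is holomorphic off $\Sigma\cup\overline\Sigma$.

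On $\R$ the matrix $L$ is anti-Hermitian and traceless, so $\|L\|^2=Q$. The Phragm\'en--Lindel\"of principle therefore removes the real points of $\Sigma$. At the other points $L$ has poles of order at most $\lfloor N\rfloor+1$.\hfill$\square$

\paragraph{Proof of Theorem~\ref{main}(iii).} Now $\alpha_0=0$, and we take $N=\frac12$. Points of types (a) and (b) will be called \emph{odd}.

\emph{Step 1: $u\le C\delta^{-1/4}$ wherever $\delta\ge\lambda^{-2}$.} Suppose that the supremum $\mathcal Y$ of $\delta^{1/4}u$ over this set tends to infinity, and choose near-maximizers $z_\lambda$. Lemma~\ref{apriori} gives $\delta(z_\lambda)\ge c\Lambda_0^{-4}$. Since $u$ is subharmonic near $\infty$ and near points of type (c), we may keep $z_\lambda$ away from these. If $z_\lambda$ tends to a point of $\Sigma$, we rescale as in Proposition~\ref{key}. By \eqref{near} and Hartogs' lemma, $u/u(z_\lambda)$ has a nonzero subharmonic limit $u_\infty\ge0$. It is bounded by $C\delta^{-1/4}$, or by $C|\zeta|^{-1/4}$ after rescaling, and has zero boundary values on $\R$ away from $\Sigma$.

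Near an odd point, the bound on $h$ in Lemma~\ref{fast}, used for the three vectors $\xi$, gives $|\rho|\le\|\bS_1\|\|\bS_2\|\le C\delta^{-C}$. So the logarithms of the norms of the two columns of $Y$ are subharmonic functions whose sum is $O(\log(e/\delta))$. Their normalized limits are therefore harmonic functions $H$ and $-H$, and $u_\infty=2|H|$. The columns are exchanged across each arc, so $H$ changes sign after a turn around the point. It is thus a series in half-odd powers of $z-v$ and their conjugates.

If we rescaled at an odd point, the bound $|\zeta|^{-1/4}$ forces $H=0$. If we rescaled at a real point, $u_\infty=0$ by Phragm\'en--Lindel\"of. If we did not rescale, the bound $\delta^{-1/4}$ forces $H\to0$ at each odd point, and again $u_\infty=0$ by Phragm\'en--Lindel\"of. Each case is a contradiction.

Consequently the matrices $Y$, and $X=\Psi_*e^{-i\lambda g\sigma_3}$ with $\im g=G$, form normal families on $\C_+\setminus\Sigma$ and on $\Omega$ respectively. Their limits satisfy $L=-ig'X\sigma_3X^{-1}$ in $\Omega$.

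\emph{Step 2: the curve is smooth.} We show that $L$ has no pole at a triple point $v$. Let $\chi_1,\chi_2,\chi_3$ be a smooth partition of unity on $\C$, constant near $\infty$, with $\chi_j=1$ near $-r_j(v)$. Put $\widetilde W=\sum\chi_j(F/P)W_j$. We have $W_j-W_k=P^2(r_j'-r_k')$, and $d\ge c$ wherever some $\chi_j$ varies. So in a small fixed disc about $v$
\[
|\widetilde W-W|\le C|P|^2d,\qquad|\db\widetilde W|\le C(|W|+|P|^2d)\le C\lambda\delta^{-3/2}.
\]
On a fixed circle $|z-v|=\eps$, Lemma~\ref{fast} gives $|P|^2d=O(1)$. By Stokes' theorem the residue of $L$ is $O(\eps^{1/2})$, hence zero.

The quotient $\Pi/Q$ is the square of a rational function. The matrix $L/\sqrt Q$ is regular at points of type (c) by Step 1, and at real zeros of $Q$ because $\|L\|^2=Q$ on $\R$. Hence $\mathsf P=\sqrt{\Pi/Q}\,L$ is a polynomial, with $\det\mathsf P=\Pi$ and $\partial_y\mathsf P=[U_q,\mathsf P]$. Since $\Pi$ has simple zeros, $q$ is given by the theta-function formula for the curve $\mathsf w^2=\Pi(z)$ \cite{BBEIM,GH}.

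\emph{Step 3: the phases converge.} Use a countable cover by discs $D(z)$. On overlaps the chosen primitives $g$ differ by a sign and a real constant $\varpi$. We claim that
\begin{equation}\label{phase}
x_n,\tilde x_n\to-\infty,\quad e^{i(x_n-\tilde x_n)\varpi}\to1\ \text{ for all }\varpi\qquad\Longrightarrow\qquad\psi(x_n)-\psi(\tilde x_n)\to0 .
\end{equation}
Pass to subsequential limits $X,Y,\mathsf P$ and $\tilde X,\tilde Y,\tilde{\mathsf P}$, and put $\mathsf E=X\tilde X^{-1}$. By hypothesis $\mathsf E$ is single-valued in $\Omega$. Also $\mathsf E(\infty)=\mathbb I$ and $\mathsf P\mathsf E=\mathsf E\tilde{\mathsf P}$.

On the two sides of an arc of $K$, the relation $\rho\bP=\bS_2-\bS_1$ gives in the limit $X=(Y_1,Y_2/\rho)$ and $X=(Y_2,-Y_1/\rho)$. So $\mathsf E=Y\tilde Y^{-1}$ is holomorphic across $K\setminus\Sigma$.

Near $\R\setminus\Sigma$ put $\sigma=r_*-r$, and for a column $\mathbf c$ put $\mathbf c^\#(z)=-i\sigma_2\overline{\mathbf c(\bar z)}$. The symmetry in \eqref{lax} gives, before the limit,
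\[
X_1^\#=(1+\sigma\sigma^*)X_2-\sigma^*e^{2i\lambda g}X_1 .
\]
So $X_1$ is bounded on both sides of $\R$, and in the limit $X_2=X_1^\#/(1+\sigma\sigma^*)$. It follows that on $\R$ both $X$ and $\tilde X$ are unitary matrices times $(1+|\sigma|^2)^{\sigma_3/2}$. Thus $\mathsf E$ is unitary on $\R\setminus\Sigma$ and extends by reflection. By Step 1 and Phragm\'en--Lindel\"of, it is regular at the real points of $\Sigma$.

At an odd point, $\det\mathsf P$ has a simple zero. So $\mathsf P$ and $\tilde{\mathsf P}$ are holomorphically conjugate to $\mathsf J=\left(\begin{smallmatrix}0&1\\-\Pi&0\end{smallmatrix}\right)$. Up to holomorphic invertible factors, $\mathsf E$ commutes with $\mathsf J$, and so equals $a_0+a_1\mathsf J$ with scalar $a_0,a_1$. Put $t=\sqrt\Pi$ and $e(t)=a_0+ita_1$. The product $e(t)e(-t)$ is holomorphic and nonzero at $t=0$, so $e$ has no zeros and winding number zero. By Step 1, $\log|e|=O(|t|^{-1/2})$. Hence $e$ is holomorphic at $0$, and so are $a_0$ and $a_1$. By Liouville's theorem $\mathsf E=\mathbb I$, so $\mathsf P=\tilde{\mathsf P}$, and \eqref{phase} follows.

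By Dirichlet's approximation theorem, there are $x_n\to-\infty$ with $e^{ix_n\varpi}\to1$ for all $\varpi$. Let $q$ be a limit of $\psi(x_n+\cdot)$. Given $y_k\to-\infty$, choose $n_k\to\infty$ so fast that $\psi(x_{n_k}+y_k)-q(y_k)\to0$. Then \eqref{phase} gives $\psi(y_k)-q(y_k)\to0$.\hfill$\square$

\paragraph{Proof of Corollary~\ref{ellipse}.} The Schwarz function of the ellipse shows that $r$ is an entire function plus a nonzero multiple of $b\sqrt{(z-E_1)(z-E_2)}$. Its two branches alternate across $K$. So an odd number of arcs meets at each focus, and an even number at any other point of $\C_+$.

Since $\Omega$ is connected, $K\cup\R$ contains no cycle. Hence all but at most one of the arcs leaving a point of $\C_+$ lead to endpoints of $K$ in $\C_+$, and these are distinct foci. A point with three or more arcs would therefore not be a focus. It would then have at least four arcs, which would require three foci. Thus the foci are endpoints and there are no junctions in $\C_+$. As $b$ has no zeros, the skeleton is nondegenerate.\hfill$\square$

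\begin{remark}
Theorem~\ref{main}(iii) gives neither a rate nor a closed formula for the phases, both of which are available in the special cases of \cite{BGO,YGW}. For degenerate skeletons, \eqref{stat} allows singular spectral curves, and we do not claim that $\psi$ follows a single solution of \eqref{stat}.
\end{remark}

\section{Generic soliton gases}\label{sec5}
Call $\psi$ \emph{universal} if every $q\in C(\R)$ is the locally uniform limit of $\psi(x_n+\cdot)$ for some $x_n\to-\infty$. A universal datum is unbounded, and is not asymptotic to any finite-gap family. The Baire category scheme used below is the usual one for universal functions \cite{GE}.

\begin{theorem}\label{generic}
\begin{itemize}
\item[(i)] Let $\D\subset\C_+$ be a closed Jordan domain with smooth boundary. For all $b$ in a dense $G_\delta$ subset of $C^\infty(\D)$, the datum $\psi$ is universal, and the limit points of $2x^{-2}\log\tau(x)$ as $x\to-\infty$ fill the interval $[0,\I(\D)]$.
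\item[(ii)] Fix $\varrho>1$. Let $\mathcal O$ be the space of holomorphic functions $\Phi$ on $|\zeta|<\varrho$ that are univalent near the closed unit disc and map it into $\C_+$, with locally uniform convergence. For all $\Phi$ in a dense $G_\delta$ subset of $\mathcal O$, the gas with $\D=\Phi(\{|\zeta|\le1\})$ and $b\equiv1$ is universal.
\end{itemize}
\end{theorem}

Zero-free densities form an open set and have smooth square roots. So (i) also provides examples with smooth $\beta$ in the notation of \cite{BGO}.

\begin{lemma}\label{dense}
Multisolitons with eigenvalues in a given nonempty open set $\mathcal U\subset\C_+$ are dense in $C(\R)$.
\end{lemma}
\begin{proof}
Every $q\in C_c^\infty(\R)$ is recovered by \eqref{GLM} from a continuous kernel $\mathcal B$ that vanishes for large $s$ \cite[\S IV]{AKNS}. By the continuity noted in Section~\ref{sec2}, it suffices to approximate $\mathcal B$ by combinations of the $e^{izs}$, $z\in\mathcal U$, in the norm $\sup_{s\ge-2A}(1+s^2)|\cdot|$. An annihilating functional is a tempered measure on a half-line whose Fourier--Laplace transform vanishes on $\mathcal U$. It is therefore zero, and the Hahn--Banach theorem applies.
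\end{proof}

The next lemma is the classical soliton phase shift \cite{ZS}.

\begin{lemma}\label{far}
Let $x_n\to-\infty$ and $\mu_n=\sum_ka_k\delta_{w_k}+\sum_jc_je^{-2iz_jx_n}\delta_{z_j}$. The finitely many parameters may depend on $n$, provided that they converge to nonzero weights and distinct points of $\C_+$. Then $\psi_{\mu_n}(x_n+\cdot)\to\psi_{\mu'}$ locally uniformly, where, with the limiting parameters,
\[
\mu'=\sum_jc_j\mathfrak b(z_j)^2\delta_{z_j},\qquad\mathfrak b(z)=\prod_k\frac{z-w_k}{z-\bar w_k}.
\]
\end{lemma}
\begin{proof}
The matrix $\Gamma\mathfrak b^{\sigma_3}$ gives the same potential as $\Gamma$. At $x=x_n+y$, its residue condition at $z_j$ has the constant $c_j\mathfrak b(z_j)^2e^{2iz_jy}$. At $w_k$ it has a residue condition of the opposite triangularity, with constant $e^{-2iw_kx}/(a_k\mathfrak b'(w_k)^2)\to0$. The finite linear system for the residues thus converges to the uniquely solvable system for $\mu'$.
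\end{proof}

\noindent\emph{Proof of Theorem~\ref{generic}.}
For $q$ in a countable dense subset of $C(\R)$ and $n\ge1$, consider the condition
\begin{equation}\label{open}
\sup_{|y|\le n}|\psi(x_0+y)-q(y)|<1/n\quad\text{for some }x_0<-n .
\end{equation}
It is open in $b$ and in $\Phi$. By Baire's theorem, universality follows once we show that it is dense.

\emph{Densities.} Densities equivalent to finitely many point masses in the interior of $\D$ are dense in $C^\infty(\D)$. Indeed, $r$ is smooth up to $\partial\D$ from outside. By Mergelyan's theorem applied to derivatives, it is approximated on the closed exterior, with all derivatives, by rational functions $r_1$ that vanish at $\infty$ and have simple poles inside $\D$. Extend $r_1-r$ into $\D$ by a continuous extension operator, and add the $\db$-derivative of the extension to $b$. The new density is close to $b$, and its exterior Cauchy transform is $r_1$.

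Start from such a density, equivalent to $\sum a_k\delta_{w_k}$. By Lemma~\ref{dense}, approximate $q$ by the multisoliton of $\sum c_j'\delta_{z_j}$, with interior points $z_j$ distinct from the $w_k$. Add to the density fixed radial bumps centred at the $z_j$, scaled to be equivalent to the masses $c_j'\mathfrak b(z_j)^{-2}e^{-2iz_jx_0}$. As $x_0\to-\infty$ this perturbation tends to zero in $C^\infty(\D)$, and Lemma~\ref{far} gives \eqref{open}.

\emph{The mean intensity.} By Theorem~\ref{upper} and continuity in $x$, it suffices to prove that each of the open conditions
\[
2x^{-2}\log\tau<1/n\ \text{ for some }x<-n,\qquad2x^{-2}\log\tau>\I(\D)-1/n\ \text{ for some }x<-n
\]
is dense. The first holds for multisolitons, for which $\log\tau=O(|x|)$.

For the second, start again from $\sum a_k\delta_{w_k}$. Take $\nu$ almost maximizing \eqref{defI} for $\D$, with compact support in the interior and away from the $w_k$. To obtain it, push a near-maximizer inward by a diffeomorphism $C^1$-close to the identity, and remove small discs. Choose $\lfloor\lambda\|\nu\|\rfloor$ independent points $z_j$ with law $\nu/\|\nu\|$, and add radial bumps of fixed radius and mass $\lambda^{-2}$ at them. This perturbation tends to zero in $C^\infty(\D)$.

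For a sum of point masses, the top exterior power in \eqref{cauchy} has norm exactly $\Delta_\lambda$ times the product of the moduli of the weights. Taking expectations, we find
\[
\mathbb E\big[\tfrac12\log\tau(-\lambda)\big]\ge\lambda^2\Big(2\int\im z\,d\nu-\mathcal E(\nu)\Big)-C\lambda\log\lambda .
\]
So for large $\lambda$ some choice of the points satisfies the second condition. This proves (i).

\emph{Domains.} By Runge's theorem, the maps
\[
\Phi(\zeta)=\Phi(0)+\sum_k\frac{\bar\epsilon_k\zeta}{1-\bar\zeta_k\zeta},\qquad|\zeta_k|<1/\varrho,
\]
are dense in $\mathcal O$. On the unit circle $\overline\Phi=\overline{\Phi(0)}+\sum\epsilon_k/(\zeta-\zeta_k)$. By Green's formula, the gas with $b\equiv1$ is therefore equivalent to $\sum\epsilon_k\Phi'(\zeta_k)\delta_{\Phi(\zeta_k)}$.

Given such a $\Phi$, choose $c_j'$ and $z_j=\Phi(\zeta_j')$ as above, with $|\zeta_j'|<1/\varrho$. Add to $\Phi$ terms with parameters $\zeta_j'$ and $\epsilon_j'=c_j'\mathfrak b(z_j)^{-2}e^{-2iz_jx_0}/\Phi'(\zeta_j')$. The map, and with it every node, changes by $O(e^{-c|x_0|})$. Hence the factors $e^{-2iz_jx_0}$ change by a factor $1+o(1)$, and Lemma~\ref{far} again gives \eqref{open}.\hfill$\square$

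\end{document}
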